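\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\hg}{\hat g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{scal}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{A Short Proof of Dynamical Stability and Instability for
Poincar\'e--Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
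\maketitle

\begin{abstract}
We give a short proof of the theorems of Kr\"oncke and Yudowitz that a
Poincar\'e--Einstein metric is stable under the Ricci flow if it locally
maximizes the expander entropy, and unstable otherwise. The main tool is the
explicit functional obtained by deleting the gradient term from the entropy.
After subtracting the squared norm of the DeTurck vector field, it is a strict
Lyapunov function for the Ricci--DeTurck flow. No slice theorem, entropy
minimizer or modified flow is needed.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $M^n$ be the interior of a compact connected manifold with boundary
$\overline M$, and let $\rho\geq0$ be a smooth function which vanishes exactly on
the boundary, and there to first order. A metric $\hg$ on $M$ is
\emph{Poincar\'e--Einstein} (PE) of class $C^{2,\alpha}$, where $0<\alpha<1$, if
$\Ric_{\hg}=-(n-1)\hg$ and $\rho^2\hg$ extends to a $C^{2,\alpha}$ metric on
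$\overline M$. Its sectional curvatures then tend to $-1$ at infinity, and it is
a fixed point of the normalized Ricci flow
\begin{equation}\label{RF}
  \partial_tg=-2\Ric_g-2(n-1)g .
\end{equation}

Stability under this flow was proved for hyperbolic space by
Schn\"urer--Schulze--Simon \cite{SSS} and Bamler \cite{Bam}, and for strictly
linearly stable PE metrics by Hu--Ji--Shi \cite{HJS}. Kr\"oncke--Yudowitz
\cite{KY} settled the general case in terms of the expander entropy
$\mu=\mu_{\mathrm{AH},\hg}$ of Dahl--Kr\"oncke--McCormick \cite{DKM}, whose
definition is recalled in Section \ref{sec_entropy}. The purpose of this paper is
to give a simpler proof of their results.

As in \cite{DKM}, we take $n\geq3$ (for surfaces see Remark \ref{surfaces}). We
fix an integer $k>\frac n2+2$, and local maximality refers to the
$H^k$-topology. The condition that $\hg$ is a local maximizer has the following
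geometric meaning, due to \cite{DKM,KY}.

\begin{theorem}\label{main_mass}
A PE metric $\hg$ of class $C^{2,\alpha}$ is a local maximizer of $\mu$ if and
only if nearby metrics with $\Sc\geq-n(n-1)$ have nonnegative
volume-renormalized mass, and if and only if those among them which approach
$\hg$ fast enough at infinity have nonnegative renormalized volume.
\end{theorem}

The precise version is Theorem \ref{thm_mass}. It is a by-product of our method
and is not used in the proofs of the two main theorems, which are as follows.
Initial metrics are smooth, and as in \cite{KY}, the Ricci flow starting at such
a metric is the one obtained from the Ricci--DeTurck flow with background $\hg$.

\begin{theorem}[Dynamical stability]\label{main_stable}
Let $(M,\hg)$ be PE of class $C^{2,\alpha}$, and suppose that $\hg$ is a local
maximizer of $\mu$. Every $L^2\cap L^\infty$-neighborhood $\mathcal U$ of $\hg$
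contains an $L^2\cap L^\infty$-neighborhood $\mathcal V$ with the following
property. The Ricci flow $\tilde g(t)$ starting at any metric in $\mathcal V$
exists for all $t\geq0$, and there are diffeomorphisms $\varphi_t$ and a PE
metric $g_\infty\in\mathcal U$ of class $C^{2,\alpha}$ such that
$\varphi_t^*\tilde g(t)\in\mathcal U$ for all $t$ and
\[
  \norm{\varphi_t^*\tilde g(t)-g_\infty}_{H^m}
  +\norm{\varphi_t^*\tilde g(t)-g_\infty}_{C^m}\leq C_mt^{-\sigma}
  \qquad(t\geq1,\ m\in\mathbb N)
\]
for some $\sigma>0$.
\end{theorem}

\begin{theorem}[Dynamical instability]\label{main_unstable}
Let $(M,\hg)$ be PE of class $C^{2,\alpha}$, and suppose that $\hg$ is not a
local maximizer of $\mu$. Then there are an ancient Ricci flow $\tilde g(t)$,
$t\leq0$, whose metrics are not all isometric, and diffeomorphisms $\varphi_t$,
such that $\varphi_t^*\tilde g(t)-\hg\to0$ in every $H^m$ and every $C^m$ as
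$t\to-\infty$.
\end{theorem}

The proof in \cite{KY}, whose approach is also followed in \cite{JKY}, adapts
the method of Haslhofer--M\"uller \cite{HM} and Kr\"oncke \cite{Kr} for closed
manifolds. It constructs the minimizer $f_g$ in the definition of $\mu$, shows
that it depends analytically on $g$, and estimates its variation. The second
variation of $\mu$ and a slice theorem then lead to an $L^2$
\L ojasiewicz--Simon inequality for $\mu$, which is applied to a nonlocal flow
modified by $\nabla f_g$.

We bypass all of these steps, including that inequality, and use nothing about
$\mu$ except its definition. Put
\[
  b=2(n-1),\qquad E=\Ric_g+(n-1)g,\qquad u=\tr_gE=\Sc_g+n(n-1).
\]
If the term $|\nabla f|^2$ is deleted from the definition of $\mu$, the
minimization can be done pointwise. The result is a renormalized version $\J$ of
$-b\int e^{-u/b}\,dV_g$. Three short computations then drive the proof.
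\begin{itemize}
\item[(a)] $\J(g)\leq\mu(g)\leq\J(\bar g)$, where $\bar g$ is the metric of
constant scalar curvature conformal to $g$. So $\J$ can replace $\mu$ in the
hypotheses.
\item[(b)] Along the flow,
$\frac{d}{dt}\J=\int e^{-u/b}\big(2|E|^2+\frac1b|\nabla u|^2\big)\,dV_g$.
\item[(c)] If $X$ is the DeTurck vector field, then $\J-\norm{X}_{L^2}^2$
increases along the Ricci--DeTurck flow near $\hg$ at a rate of at least
$c\norm{\partial_tg}_{L^2}^2$.
\end{itemize}
By (c), \L ojasiewicz's argument applies directly to the Ricci--DeTurck flow, in
a fixed Sobolev space.

Several of the ideas have a history. The finite-dimensional reduction and the
length estimate are due to \L ojasiewicz \cite{Loj} and Simon \cite{Sim}; we
arrange the reduction as in \cite{CM,KY}. For their use with Lyapunov functions
of non-gradient systems, see \cite{CHJ}. The construction of an ancient flow by
time translation, and the use of interpolation, follow \cite{HM,KY}. We have not
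found (b) in the literature, but $\J$ may be seen as an extreme case of Li's
monotone functionals \cite{Li}, which give scalar curvature more weight than the
gradient term. The upper bound in (a) is analogous to the comparison of
Perelman's invariant with the Yamabe invariant in \cite{AIL}. Finally,
Stolarski--Waldron \cite{SW} also work directly with the Ricci--DeTurck flow, at
Ricci-flat metrics and under an integrability assumption.

Besides standard linear theory, we quote the finite-dimensional \L ojasiewicz
inequality and the short-time theory of the Ricci--DeTurck flow. Lee's weighted
Fredholm theorem enters only in checking that the limit $g_\infty$ has a
$C^{2,\alpha}$ compactification.

Section \ref{sec_operator} treats the Ricci--DeTurck operator. Section
\ref{sec_entropy} proves (a) and (b), and Section \ref{sec_mass} deduces Theorem
\ref{main_mass}. Section \ref{sec_loj} contains (c) and the
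\L ojasiewicz--Simon inequality. The main theorems are proved in Section
\ref{sec_proofs}.

\section{The Ricci--DeTurck Operator on Poincar\'e--Einstein Manifolds}
\label{sec_operator}

Throughout, $\hg$ is a fixed PE metric of class $C^{2,\alpha}$ and $h=g-\hg$.
Derivatives, norms and integrals refer to $\hg$ unless $g$ is indicated. We write
$\norm{\cdot}$ and $(\cdot,\cdot)$ for the $L^2$-norm and product, and
$\Delta=\nabla^*\nabla$. Positive constants $c,C,C_m$ depend only on $\hg$, $k$
and the index shown.

The metric $\hg$ has bounded curvature and positive injectivity radius
\cite[Chapter 2]{Lee}. Since it is Einstein, all derivatives of its curvature are
bounded as well \cite{Shi}. So the usual tools of bounded geometry are available:
interior estimates hold with uniform constants, $C_c^\infty$ is dense in $H^m$,
$H^k$ embeds in $C^2$, $H^{k-2}$ is an algebra, and
\begin{equation}\label{interp}
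  \norm{v}_{H^j}\leq C_m\norm{v}^{1-j/m}\norm{v}_{H^m}^{j/m}\qquad(0\leq j\leq m).
\end{equation}
In particular, a convergent power series in $h,\nabla h,\nabla^2h$ without
constant term defines an analytic map $H^k\to H^{k-2}$ near $0$. If the linear
term vanishes too, its integral is an analytic functional near $0\in H^k$.

Let $\beta h=\Div h-\frac12d\tr h$, and let $X$ be the vector field dual to
$\beta h$. The Ricci--DeTurck flow, in the gauge of \cite{Bam,KY}, is
\begin{equation}\label{RDT}
  \partial_th=F(h):=-2E+\Lie_Xg .
\end{equation}
Expanding in $h$ gives \cite[Section 2.1]{Bam}
\begin{equation}\label{structure}
  F(h)=-\Delta_Eh+\nabla^*(a_1*h*\nabla h)+a_2*\nabla h*\nabla h .
\end{equation}
Here $a_1,a_2$ depend analytically on the value of $h$, and
$\Delta_E=\Delta-2\mathring R$ is the Einstein operator, with the sign fixed by
$\mathring R\hg=\Ric_{\hg}$. Let $\Pi$ be the $L^2$-projection onto the kernel
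$\K$ of $\Delta_E$ in $H^2$.

\begin{lemma}\label{fredholm}
There is a compact set $K\subset M$ such that
\begin{equation}\label{garding}
  (\Delta_Eh,h)\geq\tfrac12\norm{h}^2-C\int_K|h|^2\,dV\qquad(h\in H^2).
\end{equation}
Moreover, $\dim\K<\infty$ and $\Delta_E+\Pi:H^k\to H^{k-2}$ is an isomorphism.
\end{lemma}

\begin{proof}
We use Koiso's Bochner formula \cite{Koi}. Integrating by parts and commuting
derivatives,
\[
  \norm{\nabla h}^2\geq\int\nabla^ih^{jl}\nabla_jh_{il}\,dV
  =\norm{\Div h}^2+(n-1)\norm{h}^2+(\mathring Rh,h).
\]
Hence $(\Delta_Eh,h)\geq(n-1)\norm{h}^2-(\mathring Rh,h)$. In constant curvature
$-1$ we have $\langle\mathring Rh,h\rangle=|h|^2-(\tr h)^2$. Thus
$\langle\mathring Rh,h\rangle\leq\frac32|h|^2$ outside a compact set, and
\eqref{garding} follows because $n\geq3$.

By \eqref{garding}, $\Delta_E+\chi\geq\frac12$ for some $\chi\in C_c^\infty(M)$,
so $\Delta_E+\chi:H^{m+2}\to H^m$ is an isomorphism for all $m\geq0$.
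Multiplication by $\chi$ is compact between these spaces. Therefore $\Delta_E$ is
Fredholm of index zero, and $\K$ lies in every $H^m$. The operator
$\Delta_E+\Pi$ also has index zero, and it is injective because the range of
$\Delta_E$ is orthogonal to $\K$.
\end{proof}

By the analytic inverse function theorem, the map
\begin{equation}\label{Phi}
  \Phi:=\Pi-F:H^k\to H^{k-2}
\end{equation}
has an analytic local inverse $\Psi$ near $0$, with $\Psi(0)=0$. The next lemma
says that the flow damps $X$, and that the two terms of $F$ cannot cancel.

\begin{lemma}\label{gauge}
Let $Q=\norm{E}+\norm{X}_{H^1}$. If $\norm{h}_{H^k}\leq\eps$ and $\eps$ is small,
then
\[
  (\beta F(h),X)\leq-\norm{X}_{H^1}^2+C\eps Q\norm{X}_{H^1},
  \qquad cQ\leq\norm{F(h)}\leq CQ .
\]
\end{lemma}

\begin{proof}
By density we may assume $h\in C_c^\infty$. For a symmetric $2$-tensor $v$ put
\[
  P_g(v)=\tfrac12\int\langle v,\Lie_Xg-(\Div_gX)g\rangle_g\,dV_g ,
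\]
so that $(\beta v,X)=-P_{\hg}(v)$. The contracted Bianchi identity and Bochner's
formula give
\[
  P_g(E)=0,\qquad P_{\hg}(\Lie_X\hg)=\norm{\nabla X}^2+(n-1)\norm{X}^2 .
\]
Since $\norm{h}_{C^1}\leq C\eps$, we have
$|P_g(E)-P_{\hg}(E)|\leq C\eps\norm{E}\norm{X}_{H^1}$ and
$\norm{\Lie_Xh}\leq C\eps\norm{X}_{H^1}$. Inserting
$F(h)=-2E+\Lie_X\hg+\Lie_Xh$ into $P_{\hg}$ proves the first inequality.

As $|P_{\hg}(F(h))|\leq C\norm{F(h)}\norm{X}_{H^1}$, it follows that
$\norm{X}_{H^1}\leq C\norm{F(h)}+C\eps Q$. Also
$2\norm{E}\leq\norm{F(h)}+C\norm{X}_{H^1}$. Thus $Q\leq C\norm{F(h)}+C\eps Q$, and
the last term can be absorbed. The bound $\norm{F(h)}\leq CQ$ is immediate.
\end{proof}

\begin{lemma}\label{zeros}
If $h$ is small in $H^k$ and $F(h)=0$, then $X=0$ and $g$ is PE of class
$C^{2,\alpha}$.
\end{lemma}

\begin{proof}
Lemma \ref{gauge} gives $E=0$ and $X=0$, so only the compactification is in
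question. If $n=3$, then $\hg$ has constant curvature, and the proof of Lemma
\ref{fredholm} shows that $\K=0$. Hence $h=\Psi(0)=0$.

If $n\geq4$, choose $\delta$ with $\max\{2+\alpha,\frac{n-1}2\}<\delta<n-1$, and
write $C^{j,\alpha}_\delta=\rho^\delta C^{j,\alpha}$. By \cite[Theorem C and
Proposition D]{Lee}, $\Delta_E:C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ is
Fredholm of index zero with kernel $\K$ whenever $0<\delta<n-1$. Since
$C^{2,\alpha}_\delta\subset H^2$, where $\Delta_E+\Pi$ is injective, the latter
operator is an isomorphism from $H^k\cap C^{2,\alpha}_\delta$ to
$H^{k-2}\cap C^{0,\alpha}_\delta$. The inverse function theorem in these spaces
shows that $\Psi$ maps small elements of $\K$ into $C^{2,\alpha}_\delta$. So
$h=\Psi(\Pi h)\in C^{2,\alpha}_\delta$. As $\delta>2+\alpha$, the tensor $\rho^2h$
extends by zero to a $C^{2,\alpha}$ tensor on $\overline M$.
\end{proof}

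\section{The Expander Entropy without its Gradient Term}\label{sec_entropy}

Let $\mathcal R^k$ be the set of metrics $g$ with $h\in H^k$. The renormalized
Einstein--Hilbert action of \cite{DKM} is
\begin{equation}\label{S}
  S(g)=\int_M\Big(u\,dV_g-\Div(\Div h-d\tr h)\,dV-b\,(dV_g-dV)\Big).
\end{equation}
At $\hg$, the linearizations of $u$ and $dV_g$ are
$\Div(\Div h-d\tr h)+(n-1)\tr h$ and $\frac12\tr h\,dV$. So the integrand vanishes
to second order at $h=0$. Hence the integral converges absolutely, and $S$ is
smooth on $\mathcal R^k$ and analytic near $\hg$. Under compactly supported
variations, $S$ changes like $\int(u-b)\,dV_g$. The classical first variation
formula and density therefore give
\begin{equation}\label{DS}
  D_gS(v)=\int\big\langle-E+\tfrac12ug,\,v\big\rangle_g\,dV_g\qquad(v\in H^k).
\end{equation}

The expander entropy is $\mu(g)=\inf_{f\in C_c^\infty}\mathcal W(g,f)$,
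where\footnote{This is the functional of \cite[Section 3]{KY}, with the boundary
and volume terms collected in $S$. In the formula displayed there, the summand
$n(n-1)$ next to $\Sc_g$ is misprinted as $f$, as the Euler--Lagrange equation
which follows it shows.}
\begin{align*}
  \mathcal W(g,f)&=S(g)+\int\big(|\nabla f|_g^2e^{-f}+q(u,f)\big)\,dV_g,\\
  q(u,f)&=(u-b)(e^{-f}-1)-bfe^{-f}.
\end{align*}
Since $\partial_fq=(bf-u)e^{-f}$, the minimum of $q(u,\cdot)$ is attained at
$f=u/b$. It equals $-\psi(u)$, where
\[
  \psi(u)=u-b+be^{-u/b}\geq0 .
\]

\begin{definition}
For $g\in\mathcal R^k$, let $\J(g)=S(g)-\int\psi(u)\,dV_g$.
\end{definition}

As $\psi$ vanishes to second order at $0$, the functional $\J$ is also smooth on
$\mathcal R^k$ and analytic near $\hg$, and $\J(\hg)=0$.

\begin{proposition}\label{sandwich}
For $g$ near $\hg$ in $H^k$ there is a metric $\bar g=e^{2w}g$ of scalar
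curvature $-n(n-1)$, with $\norm{w}_{H^k}\leq C\norm{h}_{H^k}$, and
\[
  \J(g)\leq\mu(g)\leq S(\bar g)=\J(\bar g).
\]
\end{proposition}

\begin{proof}
The first inequality holds because $q(u,f)\geq-\psi(u)$. For the second, recall
that
\begin{equation}\label{conformal}
  \Sc_{e^{2w}g}=e^{-2w}\big(\Sc_g+b\Delta_gw-(n-1)(n-2)|\nabla w|_g^2\big).
\end{equation}
Let $w\in C_c^\infty$ and $f=-(n-2)w$. Using $u-b=\Sc_g+(n-1)(n-2)$ and
integrating by parts, we find that $S(e^{2w}g)-S(g)$ equals
\[
  \int\Big(\tfrac{n-1}{n-2}|\nabla f|_g^2e^{-f}+\Sc_g(e^{-f}-1)
  +(n-1)(n-2)(e^{-f}e^{2w}-1)\Big)dV_g .
\]
Since $e^{2w}\geq1+2w$ and $2(n-1)(n-2)w=-bf$, the integrand is at least
$|\nabla f|_g^2e^{-f}+q(u,f)$. Hence $\mu(g)\leq S(e^{2w}g)$. By continuity of
$S$, this holds for all $w\in H^k$.

At $(g,w)=(\hg,0)$, the derivative of \eqref{conformal} in $w$ is the isomorphism
$b(\Delta+n):H^k\to H^{k-2}$. The implicit function theorem now provides
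$\bar g$, and $S(\bar g)=\J(\bar g)$ because $\psi(0)=0$.
\end{proof}

\begin{corollary}\label{same}
We have $\mu(\hg)=0$. If $\hg$ is a local maximizer of $\mu$, then $\J\leq0$ near
$\hg$. If it is not, then there are $h_i\in C_c^\infty$ with $h_i\to0$ in $H^k$
and $\J(\hg+h_i)>0$.
\end{corollary}

\begin{proof}
This follows from Proposition \ref{sandwich}, the continuity of $\J$ and the
density of $C_c^\infty$.
\end{proof}

\begin{proposition}\label{monotone}
For $g\in\mathcal R^{k+2}$,
\[
  D_g\J(F(h))=\int e^{-u/b}\Big(2|E|_g^2+\frac1b|\nabla u|_g^2\Big)dV_g .
\]
\end{proposition}

\begin{proof}
Both sides are continuous on $\mathcal R^{k+2}$, so we may assume
$h\in C_c^\infty$. Then $E$, $u$ and $X$ have compact support, and
$D_g\J(\Lie_Xg)=0$ by diffeomorphism invariance. In the direction $-2E$, the
usual evolution equations of the Ricci flow read
\[
  \dot u=-\Delta_gu+2|E|_g^2-bu,\qquad (dV_g)^{\cdot}=-u\,dV_g ,
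\]
and \eqref{DS} gives $\dot S=\int(2|E|_g^2-u^2)\,dV_g$. Because
$b\psi'+\psi=u$,
\[
  \Big(\int\psi(u)\,dV_g\Big)^{\cdot}
  =\int\big(-\psi''|\nabla u|_g^2+2\psi'|E|_g^2-u^2\big)\,dV_g .
\]
Subtract, and use $1-\psi'=b\psi''=e^{-u/b}$.
\end{proof}

\section{Local Positivity of Mass and Volume}\label{sec_mass}

This section is independent of the later ones. The renormalized volume of $g$ is
$RV(g)=\int(dV_g-dV)$. The volume-renormalized mass $m_{VR}(g)$ is the limit, over
large balls, of $\int\big(\Div(\Div h-d\tr h)\,dV+b\,(dV_g-dV)\big)$. If
$u\in L^1$, then \eqref{S} gives
\begin{equation}\label{mass}
  m_{VR}(g)=\int u\,dV_g-S(g)=b\int(1-e^{-u/b})\,dV_g-\J(g).
\end{equation}

\begin{theorem}\label{thm_mass}
Let $\delta\in(n-1,n)$. The following statements, each made for all $g$
sufficiently $H^k$-close to $\hg$, are equivalent.
\begin{itemize}
\item[(i)] $\mu(g)\leq0$.
\item[(ii)] If $u\geq0$ and $u\in L^1$, then $m_{VR}(g)\geq0$.
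\item[(iii)] If $u\geq0$ and $|h|+|\nabla h|=O(\rho^\delta)$, then $RV(g)\geq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{same} and \eqref{mass} show that (i) implies (ii). Under the decay
condition in (iii), $RV(g)$ converges and the divergence term contributes
nothing, so $m_{VR}=b\,RV$. Also $u\in L^1$, because $u\geq0$ and $S(g)$ is
finite. Thus (ii) implies (iii).

Suppose that (i) fails. Take $g=\hg+h_i$ from Corollary \ref{same} and
$\bar g=e^{2w}g$ from Proposition \ref{sandwich}. Then $\bar g$ is arbitrarily
close to $\hg$, and $m_{VR}(\bar g)=-S(\bar g)\leq-\J(g)<0$. To contradict (iii),
it remains to check the decay of $w$.

Outside the support of $h_i$, equation \eqref{conformal} becomes
$(\Delta+\nabla_Y+V)w=0$, with $Y=-\frac{n-2}2\nabla w$ and
$V=n\frac{e^{2w}-1}{2w}$. Since $w\in H^k$, we have $w\to0$, $|Y|\to0$ and
$V\to n$ at infinity. Therefore
\[
  (\Delta+\nabla_Y+V)\rho^\delta=\big((n-\delta)(\delta+1)+o(1)\big)\rho^\delta>0
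\]
outside a compact set. The maximum principle gives $w=O(\rho^\delta)$, and
interior estimates give $|\nabla w|=O(\rho^\delta)$.
\end{proof}

\section{A \L ojasiewicz--Simon Inequality for a Lyapunov Function}\label{sec_loj}

The functional $\J$ does not detect motion by diffeomorphisms. We correct this by
setting
\[
  \Lambda(h)=\J(\hg+h)-\norm{X}^2 .
\]
This function is analytic near $0\in H^k$, and $\Lambda(0)=0$.

\begin{lemma}\label{lyapunov}
If $h$ is small in $H^k$, then
\begin{align}
  D_h\Lambda(F(h))&\geq c\norm{F(h)}^2&&\text{provided } h\in H^{k+2},\label{lower}\\
  |D_h\Lambda(v)|&\leq C\norm{F(h)}\norm{v}_{H^k}&&\text{for all } v\in H^k.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Let $\norm{h}_{H^k}\leq\eps$, so that $|h|+|u|\leq C\eps$. Proposition
\ref{monotone} and Lemma \ref{gauge} give
\[
  D_h\Lambda(F(h))=D_g\J(F(h))-2(\beta F(h),X)
  \geq\norm{E}^2+2\norm{X}_{H^1}^2-C\eps Q^2\geq cQ^2 .
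\]
Next, by \eqref{DS},
\[
  D_h\Lambda(v)=\int\Big(\big\langle-E+\tfrac12(u-\psi(u))g,v\big\rangle_g
  -\psi'(u)\,D_g\Sc(v)\Big)dV_g-2(\beta v,X).
\]
Since $|u|+|\psi(u)|+|\psi'(u)|\leq C|E|$, this is bounded by $CQ\norm{v}_{H^2}$.
Both claims follow, as $Q$ is comparable to $\norm{F(h)}$.
\end{proof}

We use the classical inequality of \L ojasiewicz \cite{Loj}: if $G$ is real
analytic near $0\in\mathbb R^d$ and $G(0)=0$, then
$|G|^{1-\theta_0}\leq C|\nabla G|$ near $0$, for some $\theta_0\in(0,\frac12]$.

\begin{theorem}\label{loj}
There is $\theta_0\in(0,\frac12]$ such that
$|\Lambda(h)|^{1-\theta_0}\leq C\norm{F(h)}_{H^{k-2}}$ for all small $h\in H^k$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the local inverse of \eqref{Phi}. Put $G=\Lambda\circ\Psi$,
$A=\norm{F(h)}_{H^{k-2}}$ and $y_s=\Pi h-sF(h)$ for $s\in[0,1]$. Then
$\Psi(y_1)=h$ and $y_0\in\K$. The map $F\circ\Psi$ is Lipschitz near
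$0\in H^{k-2}$, so $\norm{F(\Psi(y_s))}_{H^{k-2}}\leq CA$. By \eqref{upper} and the
chain rule, $D_{y_s}G$ has norm at most $CA$. Integrating in $s$, and applying the
classical inequality to $G|_\K$, we obtain
\[
  |\Lambda(h)-G(y_0)|\leq CA^2,\qquad |G(y_0)|^{1-\theta_0}\leq CA .
\]
The claim follows because $A\leq1$ and $\frac1{1-\theta_0}\leq2$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec_proofs}

We first quote the short-time theory of \eqref{RDT} from
\cite[Propositions 2.1, 2.2, 2.4 and Corollary 2.3]{Bam}.

\begin{proposition}\label{short}
There are $\eps_0>0$ and $\tau\in(0,\frac12]$ with the following properties.
\begin{itemize}
\item[(i)] For smooth $h_0$ with $\norm{h_0}_{L^\infty}\leq\eps_0$, there is a
unique bounded smooth solution of \eqref{RDT} on $M\times[0,\tau]$ with
$h(0)=h_0$. It satisfies $|h|\leq C\norm{h_0}_{L^\infty}$. The flow $\xi_t$ of
$-X$ exists, and $\xi_t^*g(t)$ solves \eqref{RF}.
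\item[(ii)] If $h$ solves \eqref{RDT} on $B(x,1)\times[t-\tau,t]$ and $\sup|h|$ is
sufficiently small, then $|\nabla^jh|\leq C$ for $j\leq4$ on
$B(x,\frac12)\times[t-\frac\tau2,t]$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{smoothing}
There is $\eps_1>0$ such that every smooth solution of \eqref{RDT} on
$M\times[0,\tau]$ with $|h|\leq\eps_1$ and $h(0)\in L^2$ satisfies
\[
  \sup_{[0,\tau]}\norm{h(t)}\leq C\norm{h(0)},\qquad
  \norm{h(\tau)}_{H^m}\leq C_m\norm{h(0)}\quad(m\in\mathbb N).
\]
If $h(0)$ has compact support, then $h(t)$ is bounded in every $H^m$ on
$[0,\tau]$.
\end{lemma}

\begin{proof}
Test \eqref{structure} against $\eta^2h$, where $\eta$ is Lipschitz with compact
support. For small $\eps_1$, all terms containing $\nabla h$ are absorbed by
$-\int\eta^2|\nabla h|^2$, and
\[
  \norm{\eta h(t)}^2\leq\norm{\eta h(0)}^2
  +C\int_0^t\!\!\int(\eta^2+|\nabla\eta|^2)|h|^2\,dV\,ds .
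\]
Let $d$ be the distance to a point. Since $h$ is bounded and balls of radius $R$
have volume $O(e^{(n-1)R})$, the inequality extends by approximation to
$\eta=\min\{1,e^{n(R-d)}\}$, for which $|\nabla\eta|\leq n\eta$. Gronwall's lemma
and $R\to\infty$ give the first estimate.

Now consider a solution on $B(x,1)\times[t-\tau,t]$ with $|h|\leq\eps_1$.
Proposition \ref{short}(ii) and Schauder estimates bound all its derivatives on a
smaller cylinder. There \eqref{RDT} is a linear homogeneous strongly parabolic
system for $h$, whose coefficients $a_1*h$ and $a_2*\nabla h$ are bounded with
all derivatives. The interior estimate for such systems gives
\begin{equation}\label{local}
  |\nabla^mh|^2(x,t)\leq C_m\int_{t-\tau}^t\int_{B(x,1)}|h|^2\,dV\,ds .
\end{equation}
Taking $t=\tau$ and integrating over $x$ proves the second estimate.

Finally, suppose that $h(0)$ has compact support. Off this support, all time
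derivatives of $h$ vanish at $t=0$, so $h$ extends by zero to a smooth solution
for $t<0$. Hence \eqref{local} holds for all $t\in[0,\tau]$ and all $x$ outside a
compact set. On that compact set, $h$ is smooth up to $t=0$.
\end{proof}

A solution with $|h|\leq\eps_1$ which is bounded in every $H^m$ is, by the
equation, a $C^1$ curve in every $H^m$. So we may differentiate $\J$ and
$\Lambda$ along it.

Decrease $\eps_0$ so that the solutions in Proposition \ref{short}(i) satisfy
$|h|\leq\eps_1$. Let $r>0$ be small; the constants below do not depend on it. Let
$h_0$ be smooth and so small in $L^2\cap L^\infty$ that the solution satisfies
$\norm{h}<r$ on $[0,\tau]$. If it exists on $[0,j\tau]$ with $|h|\leq\eps_1$ and
$\norm{h}<r$, then Lemma \ref{smoothing} gives
$\norm{h(j\tau)}_{L^\infty}\leq Cr\leq\eps_0$. It therefore continues to
$[0,(j+1)\tau]$ with $|h|\leq\eps_1$. Thus the solution exists up to the first
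time $T$ at which $\norm{h(T)}=r$, where $T=\infty$ if there is no such time, and
\begin{equation}\label{bounds}
  \norm{h(t)}_{H^m}\leq C_m\norm{h(t-\tau)}\leq C_mr\qquad(\tau\leq t\leq T).
\end{equation}
We take $r$ so small that the results of Sections \ref{sec_operator} and
\ref{sec_loj} apply whenever $\norm{h}_{H^k}\leq C_kr$. Write
$\ell(t)=\Lambda(h(t))$ and $\ell_\pm=\max\{\pm\ell,0\}$.

\begin{proposition}\label{key}
There are $\theta,\kappa>0$, independent of $h_0$, such that the following holds.
\begin{itemize}
\item[(i)] For $\tau\leq t\leq T$, we have
$\norm{h(t)}\leq C\norm{h_0}^\theta+C\ell_+(t)^\theta$.
\item[(ii)] If $T<\infty$, then $\ell_+(t)^\theta\leq C(T-t)^{-\kappa}$ for
$\tau\leq t<T$.
\item[(iii)] If $T=\infty$, then there is a PE metric $g_\infty$ of class
$C^{2,\alpha}$ with $\J(g_\infty)=0$ and
$\norm{g(t)-g_\infty}_{H^m}\leq C_mt^{-\kappa/2}$ for all $t\geq1$ and all $m$.
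\end{itemize}
\end{proposition}

\begin{proof}
Choose $m$ with $\lambda:=\frac{k-2}m<\theta_0$. By \eqref{bounds}, $F(h(t))$ is
bounded in $H^m$, so \eqref{interp} gives
$\norm{F(h)}_{H^{k-2}}\leq C\norm{F(h)}^{1-\lambda}$. Put
$\theta=\frac{\theta_0-\lambda}{1-\lambda}\in(0,\frac12)$. Then \eqref{lower} and
Theorem \ref{loj} become
\[
  \ell'\geq c\norm{\partial_th}^2,\qquad|\ell|^{1-\theta}\leq C\norm{\partial_th}.
\]
Where $\ell\neq0$, it follows that
$(\ell_+^\theta-\ell_-^\theta)'\geq c\norm{\partial_th}$. The zero set of the
monotone function $\ell$ is an interval, and $h$ is constant on it. Hence
\begin{equation}\label{length}
  \norm{h(t)-h(s)}\leq C\ell_+(t)^\theta+C\ell_-(s)^\theta
  \qquad(\tau\leq s\leq t\leq T).
\end{equation}
Taking $s=\tau$ proves (i), since $\norm{h(\tau)}+|\ell(\tau)|\leq C\norm{h_0}$.

We also have $\ell'\geq c|\ell|^{2-2\theta}$. So $|\ell|^{2\theta-1}$ increases at
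rate at least $c$ while $\ell<0$, and decreases at rate at least $c$ while
$\ell>0$. Integrate over $[\tau,t]$ if $\ell(t)<0$, and over $[t,T)$ if
$\ell(t)>0$. With $\kappa=\frac\theta{1-2\theta}$, this gives
\[
  \ell_-(t)^\theta\leq C(t-\tau)^{-\kappa},\qquad
  \ell_+(t)^\theta\leq C(T-t)^{-\kappa}.
\]
This proves (ii), and it shows that $\ell_+\equiv0$ if $T=\infty$.

In that case \eqref{length} shows that $h(t)$ has an $L^2$-limit $h_\infty$, with
$\norm{h(t)-h_\infty}\leq Ct^{-\kappa}$ for $t\geq1$. By \eqref{bounds} and
\eqref{interp}, the convergence holds in every $H^m$ at rate $t^{-\kappa/2}$. Thus
$F(h_\infty)=0$ and $\Lambda(h_\infty)=\lim\ell(t)=0$. Lemma \ref{zeros} now gives
(iii).
\end{proof}

In both of the following proofs, the Ricci flow is $\tilde g(t)=\xi_t^*g(t)$,
where $\xi_t$ is the flow of $-X$. For $t\geq\tau$ this flow exists because $X$ is
bounded. We take $\varphi_t=\xi_t^{-1}$, so that $\varphi_t^*\tilde g(t)=g(t)$.
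Estimates in every $H^m$ give estimates in every $C^m$ by Sobolev embedding.

\begin{proof}[Proof of Theorem \ref{main_stable}]
By Corollary \ref{same}, we can fix $r$ so small that $\Lambda\leq\J\leq0$
whenever $\norm{h}_{H^k}\leq C_kr$. Then $\ell_+\equiv0$, and Proposition
\ref{key}(i) gives $\norm{h(t)}\leq C\norm{h_0}^\theta$ for $\tau\leq t\leq T$. For
small $h_0$ this is less than $r$, so $T=\infty$. By Proposition \ref{short}(i),
Lemma \ref{smoothing} and \eqref{bounds},
\[
  \sup_{t\geq0}\norm{h(t)}_{L^2\cap L^\infty}
  \leq C\norm{h_0}_{L^2\cap L^\infty}^\theta .
\]
Hence $g(t)$ and its limit lie in $\mathcal U$ if $\mathcal V$ is small enough.
The convergence is Proposition \ref{key}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_unstable}]
Let $h_i(t)$ be the solutions starting at the compactly supported tensors of
Corollary \ref{same}, and let $T_i$ be their exit times. By Lemma \ref{smoothing}
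and Proposition \ref{monotone}, $\J$ is nondecreasing along them from $t=0$ on.
It is positive at $t=0$, so Proposition \ref{key}(iii) shows that $T_i<\infty$. On
the other hand, iterating Lemma \ref{smoothing} gives
$r\leq C^{1+T_i/\tau}\norm{h_i(0)}$. Hence $T_i\to\infty$.

We check that $h_i(T_i)$ does not escape to spatial infinity. The norm
$\norm{h_i}$ first reaches $r$ at time $T_i$. So at that time, by
\eqref{structure}, \eqref{garding} and \eqref{bounds},
\[
  0\leq(F(h_i),h_i)\leq-(\Delta_Eh_i,h_i)+C\norm{h_i}_{L^\infty}\norm{\nabla h_i}^2
  \leq-\tfrac12r^2+C\int_K|h_i|^2\,dV+Cr^3 .
\]
Fixing $r$ small enough, we get $\int_K|h_i(T_i)|^2\,dV\geq cr^2$.

By \eqref{bounds} and Arzel\`a--Ascoli, a subsequence of $h_i(T_i+t)$ converges in
$C^\infty_{\mathrm{loc}}$ to a solution $h(t)$ of \eqref{RDT} on
$M\times(-\infty,0]$, and $h(0)\neq0$. Fatou's lemma, \eqref{bounds} and
Proposition \ref{key}(i),(ii) give
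\[
  \norm{h(t)}_{H^m}\leq C_mr,\qquad\norm{h(t)}\leq C|t|^{-\kappa}.
\]
By \eqref{interp}, $h(t)\to0$ in every $H^m$ as $t\to-\infty$. In particular $h$
is not constant, and \eqref{lower} yields
\[
  \J(g(0))\geq\Lambda(h(0))\geq c\int_{-\infty}^0\norm{\partial_th}^2dt>0
  =\lim_{t\to-\infty}\J(g(t)).
\]
By Proposition \ref{monotone}, $E\neq0$ at some time. The isometry invariant
$\int|E|_g^2\,dV_g$ is therefore positive at some time, and it tends to $0$ as
$t\to-\infty$. So the metrics $g(t)$ are not all isometric. Pulling back by the
flow of the bounded vector field $-X$ gives the required ancient Ricci flow.
\end{proof}

\begin{remark}\label{surfaces}
For $n=2$, the operator $\Delta_E$ is not Fredholm, but this is not needed. Here
$S\equiv0$ by \eqref{DS}, so $\mu\leq0$ and $\J\leq0$, and Theorem
\ref{main_unstable} is vacuous. Lemma \ref{gauge} gives
$|\Lambda(h)|\leq CQ^2\leq C\norm{F(h)}^2$, which replaces Theorem \ref{loj}. The
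proof of Theorem \ref{main_stable} then gives convergence to a metric of constant
curvature $-1$ in $\mathcal U$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIL} K. Akutagawa, M. Ishida and C. LeBrun, \emph{Perelman's invariant,
Ricci flow, and the Yamabe invariants of smooth manifolds}, Arch. Math. 88
(2007), 71--76.

\bibitem{Bam} R. Bamler, \emph{Stability of symmetric spaces of noncompact type
under Ricci flow}, Geom. Funct. Anal. 25 (2015), 342--416. Numbering as in
arXiv:1011.4267.

\bibitem{CHJ} R. Chill, A. Haraux and M. A. Jendoubi, \emph{Applications of the
\L ojasiewicz--Simon gradient inequality to gradient-like evolution equations},
Anal. Appl. 7 (2009), 351--372.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{On uniqueness of tangent
cones for Einstein manifolds}, Invent. Math. 196 (2014), 515--588.

\bibitem{DKM} M. Dahl, K. Kr\"oncke and S. McCormick, \emph{A volume-renormalized
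mass for asymptotically hyperbolic manifolds}, arXiv:2307.06196.

\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{Dynamical stability and
instability of Ricci-flat metrics}, Math. Ann. 360 (2014), 547--553.

\bibitem{HJS} X. Hu, D. Ji and Y. Shi, \emph{Volume comparison of conformally
compact manifolds with scalar curvature $R\geq-n(n-1)$}, Ann. Henri Poincar\'e 17
(2016), 953--977.

\bibitem{JKY} R. Jouttij\"arvi, K. Kr\"oncke and L. Yudowitz, \emph{Static vacuum
spacetimes with $\Lambda<0$ as attractors of the Ricci-harmonic flow},
arXiv:2604.22585.

\bibitem{Koi} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J.
Math. 15 (1978), 419--433.

\bibitem{Kr} K. Kr\"oncke, \emph{Stability of Einstein metrics under Ricci flow},
Comm. Anal. Geom. 28 (2020), 351--394.

\bibitem{KY} K. Kr\"oncke and L. Yudowitz, \emph{Dynamical stability and
instability of Poincar\'e--Einstein manifolds}, arXiv:2312.13011.

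\bibitem{Lee} J. M. Lee, \emph{Fredholm operators and Einstein metrics on
conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 864.

\bibitem{Li} J.-F. Li, \emph{Eigenvalues and energy functionals with monotonicity
formulae under Ricci flow}, Math. Ann. 338 (2007), 927--946.

\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture
notes, 1965.

\bibitem{SSS} O. Schn\"urer, F. Schulze and M. Simon, \emph{Stability of
hyperbolic space under Ricci flow}, Comm. Anal. Geom. 19 (2011), 1023--1047.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. 118 (1983),
525--571.

\bibitem{SW} M. Stolarski and A. Waldron, \emph{Integrable deformations and
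stability of the Ricci flow}, arXiv:2604.15198.

\end{thebibliography}
\end{document}
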